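\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\ $\blacksquare$\medskip}

\begin{document}

\title{The Connectedness Threshold for Uniformly Balanced Repeated Measurements Designs under Subject Dropout}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Majumdar, Dean and Lewis (2008) gave a condition, equivalent to $t\geq 3m+2$, under which every Uniformly Balanced Repeated Measurements Design (UBRMD) in $t$ treatments and $t$ periods stays connected when its last $m$ periods are lost. We show that $t\geq 2m+3+\lfloor m/25\rfloor$ is enough. We then determine the best possible threshold asymptotically. It is $(\kappa+o(1))m$, where $\kappa=2.01538\ldots$ is given by two explicit algebraic equations. In particular, $t\geq 2m+3$ is sufficient for all $m\leq 24$, but no condition of the form $t\geq 2m+C$ is sufficient for all $m$.
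\end{abstract}

\section{Introduction}

In a crossover experiment each subject receives a sequence of treatments. The usual model allows a response to depend on the current treatment, through a \emph{direct effect}, and on the preceding one, through a \emph{carry-over effect}. Uniformly Balanced Repeated Measurements Designs (UBRMDs), which include the squares of Williams (1949), have well known optimality properties under this model; see Hedayat and Afsarinejad (1978) and Kunert (1984). These properties presuppose complete data. Low, Lewis and Prescott (1999) found that a Williams square of order $4$ without its last period is \emph{disconnected}, that is, some treatment contrasts cannot be estimated.

If dropout is confined to the last $m$ periods, the worst outcome is the \emph{minimal design}, made up of the first $t-m$ periods. Let $t^{\ast}(m)$ be the least integer such that the minimal design of every UBRMD with $t\geq t^{\ast}(m)$ treatments and $t$ periods is connected. Majumdar, Dean and Lewis (2008, Theorem 5 and Corollaries 6 and 7) bounded the eigenvalues of the information matrix of the minimal design from below. Their bound, valid for $t\geq 2m+2$, is positive exactly when $t\geq 3m+2$. Thus $t^{\ast}(m)\leq 3m+2$, and $t^{\ast}(1)=5$.

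Later work has mostly concerned the choice of a good design. Bose and Bagchi (2008) gave designs that remain optimal when stopped early, and Zhao and Majumdar (2012) studied the case $m=1$ further. Zheng (2013) characterized optimal approximate designs for a given dropout distribution. Godolphin and Godolphin (2019) exhibited particular UBRMDs that stay connected once two periods are complete. We know of no improvement on $3m+2$ as a guarantee for all UBRMDs.

In this paper we replace eigenvalue estimates by a combinatorial study of the ways in which estimability can fail. In Section 2 we show that, for $t\geq 2m+3$, a disconnected design must have a rigid structure with only seven types of treatment, and we deduce that
\[
t^{\ast}(m)\leq 2m+3+\lfloor m/25\rfloor .
\]
One might then guess that $t^{\ast}(m)=2m+3$. In Section 3 we show that this is false, and prove by matching upper and lower bounds that $t^{\ast}(m)/m$ tends to $\kappa=2.01538\ldots$.

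\section{Setup and general results}

The planned design is a UBRMD with $t$ treatments, $t$ periods and $gt$ subjects. Thus each subject receives each treatment once, each treatment occurs $g$ times in each period, and each ordered pair of distinct treatments occurs $g$ times in consecutive periods. A subject with sequence $i_1,\ldots,i_t$ has expected response
\[
(\text{subject effect})+(\text{period effect})+\tau(i_j)+\rho(i_{j-1})
\]
in period $j$, the last term being absent for $j=1$. All effects are fixed. The design $d_{\min}$ consists of the first $t-m$ periods, where $1\leq m<t-1$. It is \emph{connected} if all contrasts in $\tau$ are estimable. We write $z_+=\max(z,0)$ for a real number $z$, and
\[
n=t-m-1,\qquad r=m+1=t-n,\qquad \Delta=n-r=t-2m-2 .
\]

\stmt{Lemma 1} \textit{The design $d_{\min}$ is disconnected if and only if there are real functions $x,w$ on the treatments, with $x$ nonconstant, such that every sequence of the design satisfies}
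\begin{equation}
x(i_{j+1})=x(i_1)+w(i_j),\qquad j=1,\ldots,n. \label{null}
\end{equation}
\textit{If $d_{\min}$ is connected, all carry-over contrasts are also estimable.}

\stmt{Proof} The design is disconnected exactly when some parameter vector with $\tau$ nonconstant makes all expected responses zero. In any vector with zero expected responses we may center $\tau$ and $\rho$, absorbing the constants in the period effects. Averaging over subjects then shows that the period effects are equal, so (\ref{null}) holds with $x=\tau$ and $w=-\rho$. Conversely, (\ref{null}) gives such a vector, with subject effects $-x(i_1)$. Finally, if $x$ is constant then (\ref{null}) with $j=1$ forces $w=0$.\done

\noindent\textbf{Steps and weights.} Fix a solution of (\ref{null}). The \emph{label} of a subject is $\beta=x(i_1)$. Its \emph{steps} are the pairs $(i_j,i_{j+1})$, $j\leq n$, with \emph{tail} $i_j$ and \emph{head} $i_{j+1}$. The \emph{weight} of a set of subjects, steps or occurrences is its size divided by $g$, and $\#\{\cdot\}$ counts treatments. We use the following facts repeatedly.
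\begin{itemize}
\item The subjects with label $\beta$ have weight $\#\{x=\beta\}$.
\item The steps with a given tail have weight $n$ and belong to distinct subjects. The same holds for a given head.
\item The steps with a given tail and a given head have weight at most $1$.
\item The function $x'=x+w$ takes the same values as $x$, with the same multiplicities. This holds because $x'(i_1)=x(i_2)$.
\end{itemize}
The \emph{mirror image} of a statement is obtained by replacing $(x,w)$ with $(-x,-w)$.

\stmt{Theorem 2} \textit{Suppose $t\geq 2m+3$, and let $(x,w)$ satisfy (\ref{null}) with $x$ nonconstant. After adding a constant to $x$ and multiplying $(x,w)$ by a constant, $x$ and $w$ take values in $\{-1,0,1\}$, and each of them attains both $-1$ and $1$.}

\stmt{Proof} The hypothesis says that $2n\geq t+1$.

\textit{(i) Normalization.} Put $\mu=\max x-\max w$. A tail that maximizes $w$ occurs only in subjects with $\beta\leq\mu$, and a head that maximizes $x$ only in subjects with $\beta\geq\mu$. So $\#\{x\leq\mu\}$ and $\#\{x\geq\mu\}$ both exceed $t/2$, and $\mu$ is the unique median of $x$. The same is true of $\min x-\min w$. Shift $x$ to have median $0$, so that $x$ and $w$ have the same maximum and the same minimum. A subject with the largest label has $n>t/2$ heads, all with $x\geq\max x+\min x$. Hence $\max x+\min x\leq 0$, and the mirror image gives equality. After scaling, both functions have maximum $1$ and minimum $-1$.

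Every tail in a subject with label $\beta$ now satisfies
\begin{equation}
|x-\beta|\leq 1,\qquad |w+\beta|\leq 1. \label{range}
\end{equation}
Let $A,B,P$ count the treatments with $x=1,-1,0$, and let $A',B',N$ count those with $w=1,-1,0$. Let $X_1,X_2$ count those with $x$ in $(0,1)$ and in $(-1,0)$, and define $W_1,W_2$ likewise for $w$. Put
\[
E=A+B,\quad E'=A'+B',\quad X=X_1+X_2,\quad W=W_1+W_2,\quad D=\#\{xw>0\}.
\]
Then $E+P+X=E'+N+W=t$. Since $w=x'-x$, it suffices to prove that $X=0$.

\textit{(ii) Linear inequalities.} We claim that
\begin{gather}
n\leq A+\#\{x\geq0,\ w<0\}, \label{l1}\\
n\leq\#\{w\geq0,\ x'\geq0\},\qquad n\leq A+\#\{w>0\},\qquad n\leq A'+\#\{x>0\}, \label{l2}\\
n-1\leq\#\{x\leq0,\ x'\leq0\},\qquad n\leq E+X_2 . \label{l3}
\end{gather}
For (\ref{l1}), take a subject with label $1$. Its tails have $x\geq0$ and $w\leq0$, and those with $w=0$ are followed by $x=1$.

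For (\ref{l2}), take the steps with a fixed head having $x=1$. Their tails have $w=1-\beta\geq0$, and $x'\geq0$ by (\ref{range}). This gives the first bound. The other two follow on treating separately the steps with $\beta=1$, or those with $\beta=0$.

For (\ref{l3}), take the steps with a fixed tail having $w=-1$. Their heads have $x=\beta-1\leq0$. They also have $x'\leq0$ by (\ref{range}), except possibly in the steps with $j=n$, which have weight $1$. Treating $\beta=1$ separately gives the second bound.

Add each inequality to its mirror image. From (\ref{l1}) and the last bounds in (\ref{l2}) and (\ref{l3}),
\begin{equation}
E>N+D,\qquad E'>P,\qquad E>P. \label{l4}
\end{equation}
A check of signs shows that every treatment satisfies
\[
1_{wx'\geq0}+1_{xx'\geq0}+2\cdot 1_{x=w=0}=1+1_{x=0}+1_{x'=0}+1_{w=0}+1_{xw>0}.
\]
So the first bounds in (\ref{l2}) and (\ref{l3}) give
\begin{equation}
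2P+N+D\geq 4n-2-t\geq t. \label{l5}
\end{equation}
Hence $E+2P>t$, that is, $P>X$. Also $X_1\leq t-P-n$ by (\ref{l3}). Therefore $X+X_1<n$, and likewise $X+X_2<n$.

Suppose a treatment has $x>0$ and $w>0$. Then $w<1$, since $x'\leq 1$. By (\ref{range}) it is a tail only in subjects with $|\beta|<1$. If $\beta=0$, the head has $0<x<1$. So $n\leq X+X_1$, which is false. With the mirror image, this shows that $D=0$.

\textit{(iii) Quadratic inequalities.} Divide the steps whose tail has $w=-1$ according as $\beta=1$, $\beta=0$ or $0<\beta<1$. This gives $nB'\leq AB'+B'B+X_1X_2$. Adding the mirror image,
\begin{equation}
(n-E)E'\leq 2X_1X_2\leq X^2/2. \label{q1}
\end{equation}
The steps with $\beta=1$, divided according to the value of $w$, give $nA\leq A^2+AB'+X_1W_2$. The steps whose head has $x=1$, divided according to $\beta$, give $nA\leq A^2+AA'+X_1W_1$. Adding these and their mirror images,
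\[
2nE\leq 2(A^2+B^2)+EE'+XW.
\]
By (\ref{l1}) and the second bound in (\ref{l2}) we have $2A>N$, and likewise $2B>N$. Hence $2(A^2+B^2)\leq 2E^2-2EN+N^2$. Since $2n-E'>N+W$, we obtain
\begin{equation}
(E-X)W<(E-N)(2E-N). \label{q2}
\end{equation}

\textit{(iv) Conclusion.} Suppose $X>0$. A subject with a nonintegral label shows that $n\leq X+W$, so $W>0$. A tail with nonintegral $w$ then shows that $n\leq 2X$. Divide all counts by $t$, so that $n>1/2$, $1/4<X<1/2$ and $W>1/2-X$.

Put $p=P-X$, $e=E-X$ and $d=E-N$. By (\ref{l4}) and (\ref{l5}), $0<d\leq p<e$. Since $2E-N\leq E+p=1-2X$, inequality (\ref{q2}) gives $eW<d(1-2X)$. Thus $e<2p$, and as $3P-1=2p-e$ we have $P>1/3$.

From (\ref{q1}) and $E'>P$ we get $(P+X-\frac12)P<X^2/2$. This is $P(3P-1)<p^2$, so $2p-e<3p^2$. Consequently
\[
(2-e/p)(1+e/p)<3(p+e)=3(1-3X)<3/4,
\]
which forces $e/p>12/7$. Since $d\leq p$ and $e<1-2X$,
\[
E'=1-E+d-W>1-E-d\Big(\frac{1-2X}{e}-1\Big)\geq 2P-\frac{p}{e}(1-2X)>\frac{1+14X}{12}.
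\]
Also $n-E>X-1/6$. So (\ref{q1}) gives $(6X-1)(1+14X)<36X^2$, or $(4X-1)(12X+1)<0$. This contradicts $X>1/4$.\done

\noindent\textbf{The seven types.} In the situation of Theorem 2 we also have $|x+w|\leq 1$, so each treatment has one of the following types.
\[
\begin{array}{c|ccccccc}
\text{type}&1&2&3&4&5&6&0\\\hline
(x,w)&(1,0)&(1,-1)&(0,-1)&(-1,0)&(-1,1)&(0,1)&(0,0)\\
\text{size}&a&b&b'&a'&b'&b&c
\end{array}
\]
The sizes $b$ and $b'$ are repeated because $x$ and $x'$ are equally distributed. Thus $A=a+b$ and $B=a'+b'$. We put $h=b+b'$.

Call a subject \emph{top}, \emph{middle} or \emph{bottom} if its label is $1$, $0$ or $-1$. Let $K$ be the weight of top steps with tail $w=-1$, and $K'$ that of bottom steps with tail $w=1$. Heads with $x=1$ have weight $nA-K$ in top subjects, and hence weight $K$ in middle subjects. The latter are the middle steps with tail $w=1$. Therefore $K+K'=nh$. Define
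\begin{gather*}
L=B(B-1-n)+K',\qquad L'=A(A-1-n)+K,\\
M=Ah-K,\qquad M'=Bh-K' .
\end{gather*}
In bottom subjects, $L$ is the weight of occurrences of $x=-1$ after period $n+1$, and $M'$ is that of $w=1$ after period $n$. The quantities $L'$ and $M$ are their mirror images.

\stmt{Lemma 3} \textit{We have $A+b'\leq r$ and}
\begin{gather*}
L\geq a(2B-r)_+,\qquad L'\geq a'(2A-r)_+,\\
M\geq b(A+h-r-1),\qquad M'\geq b'(B+h-r-1).
\end{gather*}

\stmt{Proof} Types $1,2,3$ are never tails in a bottom subject, so $n\leq t-A-b'$. For the same reason, the occurrences of one such treatment after period $n$ in the other subjects have weight $t-B-n=r-B$.

Consecutive pairs from type $1$ to $x=-1$ have weight $aB$ in the planned design, and none is a step. They have weight at most $L$ in bottom subjects and at most $a(r-B)$ elsewhere. This gives the bound on $L$.

Consecutive pairs from $w=1$ to type $3$ have weight $hb'$. Such a pair is a step only if it is the last step of a bottom subject, and these have weight at most $b'$. The others have weight at most $M'$ in bottom subjects and at most $b'(r-B)$ elsewhere. This gives the bound on $M'$. The remaining bounds are mirror images.\done

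\stmt{Theorem 4} \textit{If $t\geq 2m+3+\lfloor m/25\rfloor$, then the minimal design of every UBRMD is connected.}

\stmt{Proof} Suppose $\Delta\geq1$ and $d_{\min}$ is disconnected. We show that $\Delta<r/25$, which proves the theorem. We may assume $A\geq B$. Put
\[
v=A-B,\qquad \sigma=r-2B,\qquad y=B+h-1-n.
\]
Then $L+M'=By$, $L'+M=A(y+v)$ and $M+M'=h(v-\sigma-\Delta)$. So Lemma 3 gives
\begin{gather}
a'y\geq b'\Delta+a(-\sigma)_+, \label{c1}\\
b'v\geq h(y+\sigma+2\Delta), \label{c2}\\
a(y+v)\geq b\Delta+a'(2v-\sigma), \label{c3}\\
v\leq a'+\sigma. \label{c4}
\end{gather}
By (\ref{c2}), $y+v<2v-\sigma$. Hence (\ref{c3}) shows that $a\geq a'$ whenever $\sigma<0$. With $y_0=y+\min(\sigma,0)$, inequality (\ref{c1}) now gives $a'y_0\geq b'\Delta$. In particular $a'>0$.

Put $\zeta=a'/B$ and $R=r/2$. Then $y_0\geq\Delta(1-\zeta)/\zeta$, and
\[
h=R+y+\sigma/2+\Delta+1>R+\Delta/\zeta .
\]
By (\ref{c2}) and (\ref{c4}), $h(y+\sigma+2\Delta)\leq b'(a'+\sigma)$. If $\sigma\geq0$, this gives $h(y_0+2\Delta)\leq a'b'=\zeta(1-\zeta)B^2$, with $B\leq R$. If $\sigma<0$, it gives
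\[
h(y_0+2\Delta)\leq a'b'(1+\sigma/B)=\zeta(1-\zeta)(R^2-\sigma^2/4).
\]
In both cases $\delta=\Delta/R$ satisfies
\[
\delta(\zeta+\delta)(1+\zeta)-\zeta^3(1-\zeta)\leq0 .
\]
The left side increases with $\delta$. At $\delta=0.08$ it equals
\[
(\zeta^2-\zeta/2-0.08)^2+0.01\zeta(0.64-\zeta)=(\zeta^2-\zeta/2-0.085)^2+0.0014\zeta-0.000825 .
\]
The first form is positive for $0<\zeta\leq0.6$ and the second for $\zeta\geq0.6$. So $\delta<0.08$, as required.\done

Under the same condition, all direct and carry-over contrasts are estimable for every pattern of dropout in the last $m$ periods, since extra observations cannot destroy estimability. For $m=2,3,10$ the theorem requires $t\geq 7,9,23$, in place of the earlier $t\geq 8,11,32$.

\section{Further results for large $m$}

We now find the smallest possible coefficient of $m$ in a bound such as Theorem 4. Define three polynomials in $(\xi,\alpha,u,s,\Delta)$:
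\begin{align*}
F={}&\alpha^2-u^2+\alpha(1-3\xi+2s)+u(1-\xi)-(1+\alpha)\Delta,\\
G={}&\xi^2+2\xi-3\alpha+2\alpha^2-4\alpha\xi-u(2+2u+\alpha-4\xi)\\
&+s(7-5u-10\xi+4\alpha+3s+4\Delta)-\Delta(2+3\alpha-\xi-\Delta),\\
H={}&(\xi-\alpha)^2-\xi\alpha-u^2+u(1+\xi-\alpha)\\
&+s(1+2\alpha-2\xi-u+s)-\Delta(2+\alpha-\xi-u-s).
\end{align*}
Consider the two equations $F=H=0$ in $(\xi,u)$ obtained by setting
\begin{equation}
s=0,\qquad \Delta=\xi u,\qquad \alpha=u(1+u)(1+\xi)/(1-\xi). \label{vertex}
\end{equation}
At $(\xi,u)=(0.40297,\,0.076365)$ we have $|F|<10^{-6}$ and $|H|<4\cdot10^{-6}$. On the square of half-side $10^{-5}$ about this point, the gradients of $F$ and $H$ are $(-0.68,\,0.36)$ and $(-0.23,\,-2.12)$, to within $0.01$. So the square contains a solution $(\xi^{\ast},u^{\ast})$, by the Poincar\'e--Miranda theorem, and it contains only one. Put
\[
\Delta^{\ast}=\xi^{\ast}u^{\ast}\in(0.03076,\,0.03078),\qquad \kappa=2+\Delta^{\ast}/2=2.01538\ldots .
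\]

\stmt{Theorem 5} $\displaystyle\lim_{m\to\infty}t^{\ast}(m)/m=\kappa$.

\medskip
Lemmas 6 and 7 give the upper bound. Lemmas 8 and 9 prepare the construction.

\stmt{Lemma 6} \textit{If $\limsup t^{\ast}(m)/m>\kappa$, then there are real numbers $\xi,\alpha,u,s,\Delta$ with $\Delta^{\ast}<\Delta\leq0.08$ and $0<u\leq\alpha\leq\xi<1$ such that $F,G,H\geq0$ and}
\begin{equation}
\xi(u-|s|)\geq\Delta,\qquad (1-\xi)\alpha\geq(1+u)(u+\Delta)+(u+\xi)s. \label{IJ}
\end{equation}

\stmt{Proof} Take disconnected designs with $m\to\infty$, $A\geq B$ and $\lim t/m>\kappa$. Divide numbers of treatments and periods by $R=r/2$, and weights of steps and occurrences by $R^2$. Pass to a convergent subsequence, keeping the same letters for the limits. A single period contributes nothing in the limit. Write
\[
A=1+\alpha,\qquad h=1+u,\qquad B=1-s,\qquad b'=1-\xi .
\]
Then $r=2$, $n=2+\Delta$, $\sigma=2s$, and
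\[
a'=\xi-s,\qquad b=u+\xi,\qquad a=1+\alpha-u-\xi,\qquad c=1+\Delta-\alpha-u+s.
\]
The proof of Theorem 4 gives $\Delta\leq0.08$ and $a'b'\geq2h\Delta>0$. It also gives $a\geq a'$ if $s<0$.

Inequalities (\ref{c2}), (\ref{c3}) and (\ref{c4}) become, respectively, the second inequality in (\ref{IJ}), $F\geq0$ and $\alpha\leq\xi$. Inequality (\ref{c1}) becomes
\[
a'(u-|s|)\geq B\Delta+2(a-a')(-s)_+ .
\]
So $u>|s|$, and the second inequality in (\ref{IJ}) gives $\alpha\geq u$. If $s\geq0$, then $B/a'\geq1/\xi$, and the first inequality in (\ref{IJ}) follows. If $s<0$, then $F=a(\alpha+u)-A\Delta-2a'\alpha\geq0$ gives $a-a'\geq\Delta/(2\xi)$, and it follows again.

It remains to obtain $G$ and $H$. Let $\omega$ be the weight of top tails of type $2$. In a top subject, tails of types $1,0$ correspond to heads of types $1,2$. So top tails of types $0$, $3$ and $1$ have weights $\omega$, $K-\omega$ and $nA-K-\omega$. Similarly, bottom tails of types $5$ and $0$ have a common weight $\omega'\geq Bb'-L$.

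Let $f_j$ be the weight of middle steps from type $1$ to type $j$. Let $\gamma$ be the weight of consecutive pairs from type $1$ to type $6$ in bottom subjects. These occurrences of type $6$ are unavailable in the count that bounds $M$ in Lemma 3, so
\[
K+\gamma\leq Ah-b(A+h-r).
\]
Now divide the occurrences of type $1$ in bottom subjects according as the next type lies in $\{4,5\}$, $\{0\}$, $\{6\}$ or $\{1,2,3\}$. Using balance for the last group,
\[
Ba\leq L+(Bc-\omega')+\gamma+\big[a(A+b')-(nA-K-\omega)-f_3\big].
\]
Also $f_3+f_0+f_6=na-(nA-K-\omega)$ and $f_6\leq ab-\gamma$. With $T=a(B-A-b')-B(c-b')-2L$, these relations give
\[
\omega\geq Q:=T+nA-Ah+b(A+h-r),\qquad f_0\geq T+a(n-b).
\]

Counting heads of type $0$ gives $nc\geq\omega+\omega'+f_0$. Middle tails of type $3$ have weight $nb'-K+\omega$ and are followed by $x=-1$, so this weight is at most $b'B$. As $K=nh-B(n-B)-L$, we conclude that
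\begin{equation}
\begin{gathered}
nc-Q-Bb'+L-T-a(n-b)\geq0,\\ nh-(B+b')(n-B)-L-Q\geq0.
\end{gathered}\label{GH}
\end{equation}
Both left sides increase with $L$, and $L=By-M'\leq a'(u-s)-B\Delta$ by Lemma 3. When this bound is substituted for $L$, they expand to $G$ and $H$.\done

\stmt{Lemma 7} \textit{No real numbers satisfy the conclusion of Lemma 6.}

\stmt{Proof} Suppose some do. By (\ref{IJ}), $(1+\xi)s\leq\xi(1-\xi)$ and $s\leq\alpha$. It follows that $F,G,H$ are strictly decreasing in $\Delta\leq0.08$. So we may replace $\Delta$ by $\Delta^{\ast}$ and assume $F,G,H>0$. We confine the variables to a small box and then compare with the point (\ref{vertex}).

\textit{(i) Consequences of (\ref{IJ}).} Put
\[
u_0=\frac{\Delta}{\xi},\quad \alpha_0=\frac{(1+u_0)(u_0+\Delta)}{1-\xi},\quad c_1=\frac{1+2u_0+\Delta}{1-\xi},\quad c_2=\frac{u_0+\xi}{1-\xi},
\]
and let $U=u-u_0$, $Y=\alpha-\alpha_0$. Then (\ref{IJ}) gives
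\begin{equation}
U\geq|s|,\qquad Y\geq c_1U+c_2s. \label{UY}
\end{equation}
For all $\xi$ we have $c_1+c_2\geq2$ and $c_1-c_2\geq1.17$. For $\xi\geq0.385$ both $c_1$ and $c_2$ increase with $\xi$, and $c_1\geq1.93$, $c_2\geq0.75$. For $\xi\geq0.42$ we have $c_1\geq2$, $c_2\geq0.85$.

Partial fractions show that $\alpha_0$ is convex in $\xi$. It increases with $\Delta$. For $\Delta=0.03076$ its values at $\xi=0.42,0.43,0.44$ are $0.19244$, $0.19230$, $0.19233$. Hence $\alpha\geq\alpha_0>0.192$.

\textit{(ii) Consequences of $F>0$.} Since $\alpha\leq\xi$ and $u(1-\xi-u)\leq(1-\xi)^2/4$, we have
\[
2\xi\leq1+2s+(1-\xi)^2/0.768 .
\]
Thus $\xi<0.7$, and $\xi<5/8$ if $s<0$.

Suppose $\xi\geq0.42$. The tangent at $u_0$ gives $u(1-\xi-u)\leq0.0372+0.434U$. Also $0.434U+2\alpha s\leq1.5\alpha Y$. For $s\geq0$ this follows from $Y\geq2U+0.85s$ and $U\geq s$. For $s<0$ it follows from $U\leq Y/2+0.7|s|$, which holds because $c_2/c_1<0.7$. Hence $0<F/\alpha\leq\alpha+1.0033-3\xi+1.5Y$, and so
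\begin{equation}
\alpha\geq1.2\xi-0.287\qquad\text{if }\xi\geq0.42. \label{line}
\end{equation}

\textit{(iii) Consequences of $G>0$.} If $s<0$, then $F>0$ gives $u-s\leq1+\alpha-2\xi\leq1-\xi$. The factor multiplying $s$ in $G$ is then at least $5-8\xi>0$, so that term may be dropped. In all cases $2.32+\alpha-4\xi>0$, by (\ref{line}). Using $-2u^2\leq0.0128-0.32u$ and then $u\geq u_0+s_+$, we obtain $G\leq\Gamma_k(\xi,\alpha)$, where
\begin{align*}
\Gamma_k(\xi,\alpha)={}&\xi^2+2.031\xi+0.076-0.077/\xi-3.092\alpha+2\alpha^2-4\alpha\xi\\
&+(\alpha-0.192)(4.6+3\alpha-6\xi)/k ,
\end{align*}
provided $ks_+\leq\alpha-0.192$. By (\ref{UY}) we may take $k=2$ always, and $k=2.68$ when $\xi\geq0.385$. In both cases $\Gamma_k$ decreases in $\alpha$ for $\alpha\leq\xi$.

The function $\Gamma_2(\xi,0.192)$ increases with $\xi$ and is below $-0.009$ at $\xi=0.385$. Hence $\xi>0.385$. Next, $\Gamma_{2.68}(0.43,0.229)<-0.004$. The function $\Gamma_{2.68}(\xi,0.229)$ increases with $\xi$, while $\Gamma_{2.68}(\xi,1.2\xi-0.287)$ is concave and has slope below $-1$ at $\xi=0.43$. With (\ref{line}), this shows that
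\[
0.385<\xi<0.43,\qquad \alpha<0.229 .
\]
In this range $\alpha_0<0.1945$, and (\ref{UY}) gives $s<0.0142$ and $U<0.033$.

\textit{(iv) Reduction to one variable.} Let $\lambda=0$ if $\xi\leq\xi^{\ast}$, and $\lambda=2/5$ otherwise. Put $S=H+\lambda F>0$, and let $S_0(\xi)$ be its value at $(\alpha,u,s)=(\alpha_0,u_0,0)$. Since $S$ is quadratic,
\[
S-S_0(\xi)=-q_1Y+q_2U+q_3s,
\]
where
\begin{align*}
q_1&=3\xi-2\alpha+u+\Delta-2s+\lambda(3\xi-1-2\alpha+\Delta-2s),\\
q_2&=1+\xi-\alpha+\Delta-2u-s+\lambda(1-\xi-2u),\\
q_3&=1+2\alpha-2\xi-u+\Delta+2s+2\lambda\alpha
\end{align*}
are evaluated at the midpoint $(\alpha_0+Y/2,\,u_0+U/2,\,s/2)$. For either value of $\lambda$, the bounds in (iii) give $q_1\geq0.79$, $q_2\leq1.3$ and $0.47\leq q_3\leq0.76$.

If $s\geq0$, then $Y\geq1.93U+0.75s$, so $S-S_0\leq-0.22U+0.17s\leq0$. If $s<0$, then $Y\geq1.93(U-|s|)+1.17|s|$, so $S-S_0\leq-0.22(U-|s|)-0.09|s|\leq0$. Hence $S_0(\xi)>0$.

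\textit{(v) Conclusion.} We have $S_0(\xi^{\ast})=0$ and, with $q_1,q_2$ now evaluated at $(\alpha_0,u_0,0)$,
\[
\frac{dS_0}{d\xi}=\big[2\xi-3(1+\lambda)\alpha_0+(1-\lambda)u_0+\Delta\big]-q_1\frac{d\alpha_0}{d\xi}-\frac{q_2u_0}{\xi}.
\]
By convexity, $d\alpha_0/d\xi$ is negative on $[0.385,0.43]$ and at least $-0.053$ on $[\xi^{\ast},0.43]$.

On $[0.385,\xi^{\ast}]$, with $\lambda=0$, the bracket is at least $0.29$ and $q_2u_0/\xi\leq0.23$. So $S_0$ increases there. On $[\xi^{\ast},0.43]$, with $\lambda=2/5$, the bracket is at most $0.131$, $q_1\leq1$ and $q_2u_0/\xi\geq0.21$. So $S_0$ decreases there. Thus $S_0(\xi)\leq0$, a contradiction.\done

The next lemma uses averaging over permutations of the treatments, a standard device in approximate design theory; see Kushner (1997).

\stmt{Lemma 8} \textit{Divide the $t$ treatments into types, with $t_i$ of type $i$. Suppose a random word of length $t$ always contains the letter $i$ exactly $t_i$ times, and has $i$ in each position with probability $t_i/t$. Suppose also that the expected number of consecutive pairs $(i,j)$ is $t_i(t_j-\delta_{ij})/t$. Then there is a UBRMD in which the sequence of types of every subject is a possible value of the word.}

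\stmt{Proof} Assign the treatments of each type to the positions of that type uniformly at random. Each treatment then has probability $1/t$ in each period, and each ordered pair of distinct treatments is consecutive with probability $1/t$. These are rational linear equations in the probabilities of the sequences that occur. They therefore have a nonnegative rational solution, and clearing denominators gives the design.\done

Now take the values (\ref{vertex}) at $(\xi^{\ast},u^{\ast})$, and define $a,a',b,b',c,h,A,n$ and $B=1$ as in Lemma 6. To four decimals,
\[
a=0.7138,\quad b=0.4793,\quad a'=0.4030,\quad b'=0.5970,\quad c=0.7612,\quad n=2.0308 .
\]
Let $\nu_i$ be the size of type $i$ and $(x_i,w_i)$ its values, so that $\sum\nu_i=n+2$. Let $p_\beta$ be the total size of the types with $x_i=\beta$. A \emph{circulation} is a nonnegative square matrix whose $i$th row and $i$th column have the same sum, called its $i$th \emph{margin}. Below, $\Phi^\beta$ will describe the steps of the subjects with label $\beta$, and $\Psi^\beta$ their later consecutive pairs.

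\stmt{Lemma 9} \textit{There are $7\times7$ circulations $\Phi^\beta,\Psi^\beta$, for $\beta=-1,0,1$, such that:}

\textit{(a) $\Phi^\beta_{ij}>0$ only if $x_j=\beta+w_i$, and these pairs form a strongly connected digraph on the types that they involve;}

\textit{(b) the entries of $\Phi^\beta$ sum to $np_\beta$, and $\sum_\beta\Phi^\beta$ has margins $n\nu_i$;}

\textit{(c) $\Phi^\beta+\Psi^\beta$ has margins $p_\beta\nu_i$;}

\textit{(d) $\sum_\beta(\Phi^\beta_{ij}+\Psi^\beta_{ij})=\nu_i\nu_j$.}

\stmt{Proof} Put $k=1+\Delta$ and, with values rounded to four decimals,
\begin{align*}
y&=u-\Delta=0.0456,& K&=nh-k=1.1551,\\
\omega&=K-b'k=0.5397,& \lambda_1&=aa'+b'-c=0.1234,\\
\lambda_2&=Ab-\omega=0.0322,& \lambda_3&=b'(A-k)=0.0969,\\
e_1&=a-\lambda_1/A=0.6104,& e_2&=b'k/h=0.5717,\\
\phi&=\omega-ab-a'^2h=0.0227,& \psi&=ac-ab-a'^2h=0.0264 .
\end{align*}
From (\ref{vertex}) we have
\begin{gather*}
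a'h=k-b'=nb-\omega=b-y,\qquad b'\alpha=h(u+\Delta),\\
\lambda_2+\lambda_3=Ah-K=b(\alpha+u).
\end{gather*}
The equation $H=0$ is equality in the second part of (\ref{GH}) with $L=0$, and it reads $\lambda_1=Aa-nA+K+\omega$. The equation $F=0$ then reads $\lambda_1+\lambda_2=2a'\alpha$.

Table 1 defines $\sum_\beta\Phi^\beta$, the entry $(i,j)$ being assigned to $\beta=x_j-w_i$. Table 2 defines $\Psi^{1}$ and $\Psi^{-1}$. All the entries not shown as $0$ are positive, and (a) holds by inspection. Summing rows and columns with the identities above shows that the $\Phi^\beta$ are circulations with the following margins.
\[
\begin{array}{c|ccccccc}
&1&2&3&0&6&4&5\\\hline
\Phi^{1}&Ae_1&\omega&b'k&\omega&0&0&0\\
\Phi^{0}&K-a'h&a'h&b'&nc-\omega-b'&\omega&a'k&b'k\\
\Phi^{-1}&0&0&0&b'&a'h&a'&b'
\end{array}
\]
This gives (b). The same identities show that $\Psi^{1}$ and $\Psi^{-1}$ are circulations satisfying (c). Define $\Psi^0$ by (d), so that its row and column sums satisfy (c) automatically. Its entries are listed in Table 3 and are nonnegative.\done

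\stmt{Proof of Theorem 5} Lemmas 6 and 7 give $\limsup t^{\ast}(m)/m\leq\kappa$. For the lower bound, fix a rational $\varrho$ with $0<\varrho<n/(n+2)=1-1/\kappa$. We construct UBRMDs whose first $q=\lfloor\varrho t\rfloor$ periods form a disconnected design.

\textit{(i) Preparation.} Let $\theta$ be defined by saying that the margins of $\Phi^1/n$ at types $2$ and $3$ sum to $b+\theta$. Thus $\theta=K/n-b=0.089\ldots$. With $\eta=1/4$, the entries not shown as $0$ in the following array are positive.
\begin{equation}
\begin{array}{r|ccccccc}
\beta&1&2&3&0&6&4&5\\\hline
1&a-\eta&\eta&b+\theta-\eta&\eta-\theta&0&0&0\\
0&\eta&b-\eta&b'-b-\theta+\eta&c-2\eta&b-b'+\theta+\eta&\eta&b'-\eta\\
-1&0&0&0&\eta+\theta&b'-\theta-\eta&a'-\eta&\eta
\end{array}\label{two}
\end{equation}
Its column sums are the $\nu_i$. In row $\beta$, the distribution of $x$ is that of $\beta+w$ over the types with $x=\beta$. The distribution of $\beta+w$ in that row is that of $x$ under the margins of $\Phi^\beta/n$.

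Rescale so that $\sum\nu_i=1$, the matrices scaling quadratically. For a suitable $\varepsilon>0$, replace $\Phi^\beta$ by $(1-\varepsilon)\Phi^\beta$ and $\Psi^\beta_{ij}$ by $(1-\varepsilon)\Psi^\beta_{ij}+\varepsilon p_\beta\nu_i\nu_j$. Then (a)--(d) hold with $n=\varrho$, and every entry of every $\Psi^\beta$ is positive.

The equations involving only $\nu$ and the $\Phi^\beta$, including $\nu_2=\nu_6$ and $\nu_3=\nu_5$, are linear with rational coefficients. So a small perturbation makes $\nu$ and the $\Phi^\beta$ rational without changing their supports. Adjust $\Psi^{1}$ and $\Psi^{-1}$ slightly to restore their margins, and define $\Psi^0$ by (d). These matrices remain positive, and (\ref{two}) keeps the stated properties.

\textit{(ii) The first $q$ periods.} Let $t$ be a large multiple of the common denominator of the $\nu_i$, and take $t\nu_i$ treatments of type $i$. An integral multiple of $\Phi^\beta$ is a connected Eulerian multigraph. Repeating one of its Euler circuits from a uniformly chosen starting point gives a stationary periodic word.

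Choose the type in period $1$ with distribution $\nu$, and let $\beta$ be its value of $x$. Let $\beta$ and the type in period $2$ have joint distribution (\ref{two}). In periods $3,\ldots,q$ use the stationary word for $\beta$. By the properties of (\ref{two}), these choices can be coupled so that (\ref{null}) holds for $j=1,2$. It holds for $3\leq j<q$ by (a). By (b), the type in each of the first $q$ periods has distribution $\nu$.

\textit{(iii) The remaining periods.} In every outcome, the number of unused letters $i$ is within $O(1)$ of the $i$th margin of $t\Psi^\beta/p_\beta$. Round this matrix, correcting its last row and column, to an integer circulation with exactly the unused numbers as margins. Each entry changes by $O(1)$ and so stays positive. Fill the last $t-q$ periods with an Euler circuit of this circulation, started at a uniformly chosen point. The expected number of unused letters $i$ is $(t-q)\nu_i$. So the type in each of these periods also has distribution $\nu$.

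\textit{(iv) Exact balance.} Let $Z_{ij}$ be the expected number of consecutive pairs $(i,j)$, minus $\nu_i(t\nu_j-\delta_{ij})$. By (d), $Z=O(1)$. Since every period has distribution $\nu$, the matrix $Z$ lies in the space $\mathcal V$ of matrices with zero row and column sums.

Fix a basis $V_1,\ldots,V_{36}$ of $\mathcal V$, scaled so that all the matrices $\Psi^0\pm V_l$ are positive. Repeating (iii) with $\Psi^0\pm V_l$ in place of $\Psi^0$ gives $Z=\pm tV_l+O(1)$. For large $t$ the convex hull of these $72$ points of $\mathcal V$ contains $0$. The corresponding mixture of random words satisfies the hypotheses of Lemma 8. By Lemma 1, the first $q$ periods of the resulting UBRMD form a disconnected design.

Given a large $m$, take the largest admissible $t$ with $t-\lfloor\varrho t\rfloor\leq m$. Then $t^{\ast}(m)>t=m/(1-\varrho)-O(1)$. Letting $\varrho$ tend to $1-1/\kappa$ completes the proof.\done

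We close by returning to the eigenvalue bound of Majumdar, Dean and Lewis (2008, Theorem 5). With $\Lambda=(t-m)^2-(t+1)-m(m+1)$, it states that for $t\geq 2m+2$ the eigenvalues on contrasts of the information matrix $C_D=C_{11}-C_{12}C_{22}^{-}C_{21}$ of $d_{\min}$ are at least
\[
g\theta_L(t,m)=\frac{gt}{t-m}\Big[t-2m-\frac{t(m+1)^2}{\Lambda}\Big].
\]
Although this bound does not locate the threshold, it is exact in almost all of the range where it is positive.

\stmt{Proposition 10} \textit{For every $t\geq3m+3$ there is a UBRMD for which $g\theta_L(t,m)$ is an eigenvalue of $C_D$.}

\stmt{Proof} Use two types, I and II, of sizes $r=m+1$ and $t-r\geq2r$. With probability $r/t$, put type I in the last $r$ periods. Otherwise put type II there, and fill the first $t-r$ periods with a uniformly rotated cyclic word that has $r$ letters I, no two adjacent. Each period has type I with probability $r/t$. The expected number of pairs (I,\,I) is $r(r-1)/t$, and this determines the other three pair counts. So Lemma 8 applies.

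Let $z$ be the centered indicator of type I. It is constant on the last $m+1$ treatments of each sequence. For such a vector, the formulae in Theorem 4 of Majumdar, Dean and Lewis (2008) give
\[
C_{11}z=\frac{gt(t-2m)}{t-m}z,\qquad C_{12}z=C_{21}z=-\frac{gt(m+1)}{t-m}z,\qquad C_{22}z=\frac{g\Lambda}{t-m}z .
\]
Hence $C_Dz=g\theta_L(t,m)z$.\done

Theorem 4 holds for every number of subjects, whereas the designs constructed in this section may need a large $g$. We have not determined the threshold for a fixed $g$, nor the exact value of $t^{\ast}(m)$ for individual $m\geq2$.

\begin{center}
{\large References}
\end{center}

Bose, M. and Bagchi, S. (2008). Optimal crossover designs under premature stopping. \textit{Utilitas Math.} \textbf{75}, 273--285.

Godolphin, P. J. and Godolphin, E. J. (2019). Robustness of crossover trials against subject drop-out: examples of perpetually connected designs. \textit{Statist. Methods Med. Res.} \textbf{28}, 788--800.

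Hedayat, A. S. and Afsarinejad, K. (1978). Repeated measurements designs, II. \textit{Ann. Statist.} \textbf{6}, 619--628.

Kunert, J. (1984). Optimality of balanced uniform repeated measurements designs. \textit{Ann. Statist.} \textbf{12}, 1006--1017.

Kushner, H. B. (1997). Optimal repeated measurements designs: the linear optimality equations. \textit{Ann. Statist.} \textbf{25}, 2328--2344.

Low, J. L., Lewis, S. M. and Prescott, P. (1999). Assessing robustness of crossover designs to subjects dropping out. \textit{Statistics and Computing} \textbf{9}, 219--227.

Majumdar, D., Dean, A. M. and Lewis, S. M. (2008). Uniformly balanced repeated measurements designs in the presence of subject dropout. \textit{Statist. Sinica} \textbf{18}, 235--253. arXiv:0710.0685.

Williams, E. J. (1949). Experimental designs balanced for the estimation of residual effects of treatments. \textit{Austral. J. Sci. Res.} A \textbf{2}, 149--168.

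Zhao, S. and Majumdar, D. (2012). On uniformly balanced crossover designs efficient under subject dropout. \textit{J. Statist. Theory Pract.} \textbf{6}, 178--189.

Zheng, W. (2013). Universally optimal crossover designs under subject dropout. \textit{Ann. Statist.} \textbf{41}, 63--90.

\pagebreak

\begin{center}
{\large TABLES}
\end{center}

\noindent Rows give the earlier type in a pair and columns the later type. An entry in a merged row or column, such as $\{4,5\}$, is divided in proportion to the sizes of the merged types. Rows and columns not shown are zero.

\begin{center}
Table 1: The matrix $\Phi^{1}+\Phi^{0}+\Phi^{-1}$
\[
\begin{array}{|c|cccccc|}\hline
&1&2&3&0&6&\{4,5\}\\\hline
1&ae_1&be_1&0&ac-c+b'&ab&0\\
2&0&0&be_2&\omega-be_2&0&a'h\\
3&0&0&b'e_2&be_2&0&b'\\
0&be_1&\omega-be_1&b'^2&(n+1-a)c-\omega-2b'&\phi&b'\\
4&0&0&a'b'&0&a'^2h&a'\\
5&K-a'h-ab&a'h+ab-\omega&0&b'^2&a'b'&0\\
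6&ab&\omega-ab&0&a'b'&a'b&0\\\hline
\end{array}
\]

\bigskip
Table 2: The matrices $\Psi^{1}$ and $\Psi^{-1}$
\[
\begin{array}{|c|cccccc|}\hline
\Psi^{1}&1&2&3&0&6&\{4,5\}\\\hline
1&0&0&0&0&0&\lambda_1\\
2&0&0&0&0&\lambda_2&0\\
3&0&0&0&0&\lambda_3&0\\
0&0&0&0&0&bc-\phi&\psi\\
4&\lambda_1&\lambda_2&0&a'c&a'y&0\\
\{5,6\}&0&0&\lambda_3&(A-a')c-\omega&hu&A-\lambda_1-\psi\\\hline
\end{array}
\]
\[
\begin{array}{|c|cccc|}\hline
\Psi^{-1}&\{1,2\}&3&0&6\\\hline
1&\lambda_1&ab'&c-b'&0\\
\{2,3\}&h-y-b'y&b'y&0&y\\
0&a'(c-b')&b'(c-b')&0&0\\
6&0&y&0&0\\\hline
\end{array}
\]

\bigskip
Table 3: The matrix $\Psi^{0}$ (zeros are exact; other entries are correct to within $0.001$)
\[
\begin{array}{|c|cccccc|}\hline
&1&2&3&0&6&\{4,5\}\\\hline
1&0&0&0&0&0&0.590\\
2&0.075&0.050&0&0.099&0.177&0.046\\
3&0.093&0.063&0&0.180&0.164&0\\
0&0.211&0.091&0&0.549&0&0.138\\
4&0.164&0.161&0&0&0&0\\
5&0.047&0.050&0.303&0.064&0&0.018\\
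6&0&0.032&0.197&0.097&0&0.015\\\hline
\end{array}
\]
\end{center}

\end{document}
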